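\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Logarithmic extension via multiplicativity]{Logarithmic extension via multiplicativity of the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami showed that a normal pair over a perfect field of positive characteristic satisfies the logarithmic extension theorem for $i$-forms whenever its $i$-th reflexive Cartier operator is surjective.
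We give a short proof of this criterion and of its version twisted by a $\Q$-Cartier divisor.
The proof takes place in a discrete valuation ring and comes down to two identities for the classical Cartier operator.
It needs neither Hara's Cartier isomorphism for $\Q$-divisors nor any logarithmic Cartier operator on the birational model.
\end{abstract}

\maketitle

\section{Introduction}

A differential form on the smooth locus of a normal variety can be read as a rational form on any birational model, where it may acquire poles along the exceptional divisors.
The logarithmic extension problem asks whether these poles are at worst logarithmic.
We use the following terminology; see Subsection \ref{subsec:notation} for the notation.

\begin{defn}[Logarithmic extension theorem]
Consider a reduced divisor $B$ on a normal variety $X$ over a perfect field.
For a proper birational morphism $f\colon Y\to X$ with $Y$ normal, write $B_Y$ for the sum of $f_*^{-1}B$ and all $f$-exceptional prime divisors.
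The pair $(X,B)$ satisfies the \textit{logarithmic extension theorem for $i$-forms} if the inclusion
\[
f_*\Omega_Y^{[i]}(\log B_Y)\subset \Omega_X^{[i]}(\log B)
\]
is an equality for every such $f$.
\end{defn}

Over the complex numbers, this holds for log canonical pairs by Greb--Kebekus--Kov\'acs--Peternell \cite{GKKP}; see Kebekus--Schnell \cite{KS21} for more general singularities.
In characteristic $p>0$, Graf \cite{Gra} established it for log canonical surfaces when $p>5$.
In higher dimensions, the main tool is a criterion of Kawakami \cite{Kaw}.
The purpose of this paper is to simplify the proof of that criterion.

\subsection{Surjectivity of the Cartier operator and logarithmic poles}
In positive characteristic, the log smooth locus of $(X,B)$ carries a Cartier operator, which sends closed logarithmic $i$-forms to logarithmic $i$-forms.
Its pushforward to $X$ is the \textit{$i$-th reflexive Cartier operator}
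\[
C^{[i]}_{X,B}\colon Z_X^{[i]}(\log B)\to\Omega_X^{[i]}(\log B).
\]

\begin{theo}[{\cite[Theorem A]{Kaw}; cf.~Theorem \ref{thm:twisted}}]\label{thm:A}
Let $B$ be a reduced divisor on a normal variety $X$ over a perfect field of characteristic $p>0$.
The logarithmic extension theorem for $i$-forms holds for $(X,B)$ in every degree $i\geq 0$ in which $C^{[i]}_{X,B}$ is surjective.
\end{theo}

The argument fits in a few lines.
Take $X$ affine, and let $t$ be a local equation of an exceptional prime divisor $P$ at its generic point.
The module $M=H^0(X,\Omega_X^{[i]}(\log B))$ is finitely generated, so for some $q=p^n$ every form in $t^{q-1}M$ is regular along $P$.
By surjectivity, any $\omega\in M$ equals $C^n(\eta)$ for some $\eta\in M$, where $C^n$ is the $n$-th iterate of the Cartier operator of the function field.
This operator is multiplicative, so
\begin{equation}\label{eq:two identities}
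t\omega=C^n(t^{q}\eta)\qquad\text{and}\qquad dt\wedge\omega=C^n(t^{q-1}dt\wedge\eta).
\end{equation}
It also preserves regular forms.
Hence $t\omega$ and $dt\wedge\omega$ are regular along $P$, which says that $\omega$ is logarithmic along $P$.

Sections \ref{sec:prelim} and \ref{sec:Cartier} supply the standard facts just used.
In Section \ref{sec:ext} we carry out the argument in the full generality of \cite[Theorem 4.1]{Kaw}, where the forms are twisted by a $\Q$-Cartier $\Z$-divisor $D$.

\subsection{Comparison with earlier work}
Theorem \ref{thm:A} is applied in \cite{Kaw} to $F$-liftable pairs and to singularities of higher codimension.
It is also the starting point of the extension results in \cite{KTTWYY2,KS25,KW26,Kaw26}.
These later papers quote it from \cite{Kaw}, whose proof is the only earlier one known to us.

That proof perturbs $f^*D$ by a small exceptional $\Q$-divisor $A_Y$.
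Using Hara's Cartier isomorphism \cite[Lemma 3.3]{Hara98}, it constructs reflexive sheaves of cycles and boundaries on $Y$, and Cartier operators, for the $\Q$-divisors $p^n(f^*D+A_Y)$.
It then shows by descending induction on $n$ that the direct images of the twisted sheaves of cycles and of forms are reflexive.

We keep Kawakami's central idea: lift a form repeatedly through the Cartier operator, so that a crude bound on poles improves by a factor of $p$ at each step.
The simplification is in how one sees that the remaining pole is logarithmic.
The second identity in \eqref{eq:two identities} turns this into a question about \emph{regular} forms of degree $i+1$, for which the classical Cartier operator suffices.
This removes Hara's lemma, the perturbation, the sheaves of cycles and boundaries on $Y$, and their exact sequences.

The test for logarithmic poles by $t\omega$ and $dt\wedge\omega$ goes back to Saito \cite[(1.1)]{Saito}.
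The estimate obtained from it, Lemma \ref{lem:key}, is not new as a statement: it also follows by iterating Hara's lemma, and on curves it is classical (see, for example, \cite[Proposition 7.2]{Zan}).
What we contribute is its derivation from \eqref{eq:two identities} and the resulting direct proof of the criterion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}\label{subsec:notation}
We fix a perfect field $k$ of characteristic $p>0$.
Varieties are integral, separated, and of finite type over $k$, and all differentials are taken over $k$.
Numbered references to \cite{Kaw} follow the arXiv version.

Let $X$ be a normal variety with function field $K$, let $B$ be a reduced divisor, and let $D$ be a $\Q$-divisor.
The \textit{log smooth locus} $j\colon U\hookrightarrow X$ of $(X,B)$ is the largest open subset on which $X$ is smooth and $B$ has simple normal crossings.
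It contains all points of codimension one, since $k$ is perfect.
We put
\[
\Omega_X^{[i]}(\log B)(D)\coloneqq j_*\bigl(\Omega_U^i(\log B)\otimes\sO_U(\lfloor D\rfloor)\bigr),
\]
omitting $D$ when it is zero.
This is a coherent reflexive subsheaf of the constant sheaf $\Omega_K^i$.
In particular, a rational form is a section of it if and only if it lies in the stalk at every point of codimension one.

\subsection{Logarithmic forms along a prime divisor}
Let $P$ be a prime divisor on a normal variety $Y$ with function field $K$.
Let $R$ be the local ring at the generic point of $P$, and $t\in R$ a uniformizer.
Both $Y$ and $P$ are smooth at this point, so $\Omega_R^1$ has a basis of the form $dt,dx_2,\dots,dx_N$.
A form $\omega\in\Omega_K^i$ is \textit{regular along $P$} if it belongs to $\Omega_R^i$, and \textit{logarithmic along $P$} if it belongs to
\[
\textstyle\bigwedge^i_R\bigl(R\,\frac{dt}{t}\oplus R\,dx_2\oplus\dots\oplus R\,dx_N\bigr).
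\]

\begin{lem}[{cf.~\cite[(1.1)]{Saito}}]\label{lem:log}
If $t\omega$ and $dt\wedge\omega$ are regular along $P$, then $\omega$ is logarithmic along $P$.
\end{lem}
\begin{proof}
Write $\omega=\frac{dt}{t}\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are $K$-linear combinations of wedge products of $dx_2,\dots,dx_N$.
The coefficients of $\alpha$ lie in $R$ because $t\omega=dt\wedge\alpha+t\beta$ is regular.
Those of $\beta$ lie in $R$ because $dt\wedge\omega=dt\wedge\beta$ is regular.
\end{proof}

\section{Cartier operators}\label{sec:Cartier}
Subsection \ref{subsec:classical} recalls the classical Cartier operator and proves the estimate on poles.
Subsection \ref{subsec:reflexive} recalls the operators that occur in the hypothesis of the criterion.

\subsection{The classical Cartier operator}\label{subsec:classical}
We use Cartier's theorem in the following form.

\begin{thm}[{Cartier; see \cite[Theorem 7.2]{Kat70}}]\label{thm:Cartier}
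For a localization $S$ of a smooth $k$-algebra, there is a unique isomorphism of graded rings
$\gamma\colon\Omega_S^\bullet\to H^\bullet(\Omega_S^\bullet,d)$
with $\gamma(g)=[g^p]$ and $\gamma(dg)=[g^{p-1}dg]$ for all $g\in S$.
\end{thm}

The \textit{Cartier operator} sends a closed form $\eta$ to $C(\eta)\coloneqq\gamma^{-1}([\eta])$.
It is a ring homomorphism from the ring of closed forms to $\Omega_S^\bullet$.
The formulas for $\gamma$ show that $C$ is compatible with localization.

From now on, $C$ denotes the Cartier operator of the function field $K$.
We write $C^n(\eta)=\omega$ to mean that $\eta,C(\eta),\dots,C^{n-1}(\eta)$ are closed and that the $n$-th iterate of $C$ sends $\eta$ to $\omega$.
For $q=p^n$, the following properties hold.
\begin{enumerate}
\item[(C1)] The domain of $C^n$ is a subring of $\Omega_K^\bullet$, on which $C^n$ is a ring homomorphism.
\item[(C2)] $C^n(g^q)=g$ and $C^n(g^{q-1}dg)=dg$ for all $g\in K^\times$.
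\item[(C3)] If $C^n(\eta)=\omega$ and $\eta$ is regular along a prime divisor $P$ on a normal variety with function field $K$, then $\omega$ is regular along $P$.
\end{enumerate}
Indeed, for $n=1$, (C1) and (C2) hold by definition, and (C3) is the compatibility of $C$ with the localization $R\subset K$, where $R$ is the local ring at the generic point of $P$.
The general case follows by iteration, using $g^{q-1}dg=(g^{q/p-1})^p\,g^{p-1}dg$ for (C2).

\begin{lem}\label{lem:key}
Let $P$ be a prime divisor on a normal variety with function field $K$, and let $t$ be a uniformizer at its generic point.
If $C^n(\eta)=\omega$ and $t^{p^n-1}\eta$ is regular along $P$, then $\omega$ is logarithmic along $P$.
\end{lem}
\begin{proof}
Put $q=p^n$.
By (C1) and (C2), we have $t\omega=C^n(t^q\eta)$ and $dt\wedge\omega=C^n(t^{q-1}dt\wedge\eta)$.
Both are regular along $P$ by (C3), so Lemma \ref{lem:log} applies.
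\end{proof}

\subsection{The reflexive Cartier operator}\label{subsec:reflexive}
Let $X$, $B$, and $j\colon U\hookrightarrow X$ be as in Subsection \ref{subsec:notation}, and let $F$ be the absolute Frobenius morphism.
Denote by $Z_U^i(\log B)\subset F_*\Omega_U^i(\log B)$ the coherent subsheaf of closed forms.
The logarithmic Cartier operator $Z_U^i(\log B)\to\Omega_U^i(\log B)$ is the $\sO_U$-linear map that agrees with the classical one on $U\setminus B$ (see \cite[Theorem 7.2]{Kat70}).
We need it only to state the hypothesis of the criterion.

\begin{defn}[{\cite[Remark 3.3 and Definition 3.4]{Kaw}}]
For a $\Z$-divisor $D$ on $X$, tensor the logarithmic Cartier operator with $\sO_U(D)$ and apply $j_*$.
The resulting map of coherent $\sO_X$-modules is denoted by
\[
C^{[i]}_{X,B}(D)\colon Z_X^{[i]}((\log B)(pD))\to\Omega_X^{[i]}(\log B)(D).
\]
For $D=0$, this is the map $C^{[i]}_{X,B}$ of Theorem \ref{thm:A}.
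\end{defn}

The projection formula $\eta\otimes g\mapsto g^p\eta$ identifies the source with the sheaf of closed forms in $F_*\bigl(\Omega_X^{[i]}(\log B)(pD)\bigr)$.
Since $C(g^p\eta)=g\,C(\eta)$, the map $C^{[i]}_{X,B}(D)$ is simply the restriction of $C$ to these forms.

\section{Extension theorem}\label{sec:ext}
We now prove the criterion in its twisted form.
The Cartier index of $D$ may be divisible by $p$.

\begin{thm}[{\cite[Theorem 4.1]{Kaw}}]\label{thm:twisted}
Let $f\colon Y\to X$ be a proper birational morphism of normal varieties, and let $i\geq0$.
On $X$, take a reduced divisor $B$ and a $\Q$-Cartier $\Z$-divisor $D$ such that $C^{[i]}_{X,B}(p^nD)$ is surjective for every $n\geq0$.
Then the inclusion
\[
f_*\Omega_Y^{[i]}(\log B_Y)(f^*D)\subset\Omega_X^{[i]}(\log B)(D)
\]
is an equality.
\end{thm}
\begin{proof}
We may take $X$ to be affine, with function field $K$.
Put
\[
M_n\coloneqq H^0\bigl(X,\Omega_X^{[i]}(\log B)(p^nD)\bigr)\subset\Omega_K^i,
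\]
and fix $\omega\in M_0$.
As $X$ is affine, the hypothesis says that each element of $M_n$ is the image under $C$ of a closed form in $M_{n+1}$.
Thus, for every $n$, we have $\omega=C^n(\eta_n)$ for some $\eta_n\in M_n$.

We must check that $\omega$ lies in $\Omega_Y^{[i]}(\log B_Y)(f^*D)$ at the generic point of each prime divisor $P\subset Y$.
If $P$ is not exceptional, then $f$ is an isomorphism near that point and there is nothing to prove.
So let $P$ be exceptional, with uniformizer $t$.
Let $a\in\Q$ be the coefficient of $P$ in $f^*D$, and put $m\coloneqq\lfloor a\rfloor$.
The claim is that $t^m\omega$ is logarithmic along $P$.

By clearing the denominators of finitely many generators, choose a $K$-basis $e_1,\dots,e_r$ of $\Omega_K^i$ with $\Omega_X^{[i]}(\log B)\subset\bigoplus_l\sO_Xe_l$.
Twisting on the log smooth locus gives
\[
\textstyle M_n\subset\bigoplus_l H^0(X,\sO_X(p^nD))\,e_l.
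\]
A nonzero $g\in H^0(X,\sO_X(p^nD))$ satisfies $\ord_P(g)\geq-p^na$, since the effective $\Q$-Cartier divisor $\Div(g)+p^nD$ has effective pullback.
Fix an integer $c$ such that all the forms $t^ce_l$ are regular along $P$.
Then $t^s\eta_n$ is regular along $P$ for every integer $s\geq p^na+c$.

Since $m+1>a$, we can choose $q=p^n$ with $q(m+1)-1\geq qa+c$.
Then $t^{q-1}(t^{qm}\eta_n)$ is regular along $P$, and $C^n(t^{qm}\eta_n)=t^m\omega$ by (C1) and (C2).
By Lemma \ref{lem:key}, the form $t^m\omega$ is logarithmic along $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
This is the case $D=0$ of Theorem \ref{thm:twisted}, in which all the operators in the hypothesis equal $C^{[i]}_{X,B}$.
\end{proof}

\end{document}
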